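\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vn}{\mathbf n}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\mathbf z}
\newcommand{\vk}{\mathbf k}
\newcommand{\vone}{\mathbf 1}
\newcommand{\vnu}{\boldsymbol\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Sc}{\mathcal S}

\begin{document}
\title{Ergodic Nulling Quantified: The Optimal Tradeoff Between Array Size and Interference Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how deeply a receiver that selects $r$ antennas from a linear array of length $N$ can suppress the interference in a $K$-user line-of-sight channel. For almost all directions of arrival, the gain toward every interferer can be reduced to $N^{-2(r-1)/(K-2)+o(1)}$. The interference-free signal-to-noise ratio is kept to any fixed accuracy for even $r$, and to within $0.52$ dB for odd $r$. No choice of antennas and weights has a better exponent. This converse holds for all $K>r$ when $r=2$ or $r=3$, and for all $K$ above a threshold depending only on $r$ otherwise. A threshold is necessary: for $r\ge6$ and $r<K\le 2r-5$ we construct strictly deeper nulls. The results sharpen a qualitative two-antenna theorem of Leshem and Erez, and give the degrees of freedom of linear reception when the array grows as a power of the signal-to-noise ratio.
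\end{abstract}

\section{Introduction}

A receiver with $r$ antennas in fixed positions can cancel $r-1$ interferers. Leshem and Erez \cite{LE} showed that in line-of-sight (LOS) channels this limit disappears once the receiver may choose its antennas from a long array. Their main theorem concerns $K$ users in generic directions. For every $\delta>0$, it provides two array elements whose sum has normalized gain above $1-\delta$ toward the desired user and below $\delta$ toward all the others. The method, called ergodic nulling, needs channel state information (CSI) only at the receiver.

The proof in \cite{LE} uses Weyl's equidistribution theorem and gives no bound on the length of the array. Yet length is the resource that the method consumes. With a fixed array the residual interference eventually dominates the noise, and the rate stops growing with the signal-to-noise ratio (SNR). One would therefore like to know how long the array must be for a given null depth, and how much of this length further receive chains can save.

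Our main result is that with $r$ receive chains, nulls of depth $\delta$ are attained with an array of length
\[
N=\delta^{-\frac{K-2}{2(r-1)}+o(1)},
\]
and that this exponent is optimal for $r\le3$, and for every $r$ when $K$ is large enough. In this range, going from two chains to $r$ replaces the required length by its $(r-1)$th root. For example, with four users the scheme of \cite{LE} needs length about $\delta^{-2}$. The optimal length at a fixed gain toward the desired user is about $\delta^{-1}$ with two chains and $\delta^{-1/2}$ with three.

The construction dilates a fixed pattern so that all the interferers fall into a single null of order $r-1$. Most of the work lies in the converse. The construction searches over one integer, whereas the receiver has about $N^{r-1}$ essentially different selections and arbitrary complex weights. A union bound over the selections loses a factor of at least $r-1$ in the exponent. We show that the additional freedom does not improve the exponent when the interferers are many, and that it does when they are few.

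\subsection{Further related work}

Exact nulling by antenna placement has been studied for movable antennas. Zhu, Ma and Zhang \cite{ZMZ} obtain full array gain with as many exact nulls as the number of antennas has prime factors. Do and Lozano \cite{DL} extend such product constructions to the orthogonalization of all users, and optimize their compactness. These constructions need a number of antennas that is exponential in the number of nulls, whereas here $r$ is fixed and $K$ may be arbitrarily large. Cheng et al.\ \cite{Cheng} use Dirichlet approximation to estimate the aperture needed to combine two paths coherently. We know of no earlier determination of the optimal null depth for $r\ge3$.

The two-antenna case is an application of classical metric Diophantine approximation \cite{Cassels,Schmidt}, and we claim no novelty of method for it; see \cite{Adiceam} for the role of that theory in interference alignment. Nulls of high order are familiar from binomial weighting \cite{Dang} and from nulling interferometry \cite{Guyon}. Our converse uses the Tur\'an--Nazarov inequality \cite{Nazarov}. It also borrows from Nazarov's proof the idea of removing terms from an exponential sum by estimating logarithmic derivatives (see also \cite{Friedland}), and it uses the maximal-volume principle \cite{GT}.

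Section~\ref{sec:model} describes the channel. Section~\ref{sec:main} states the main theorem and proves achievability, and Section~\ref{sec:conv} proves the converse. Section~\ref{sec:few} treats channels with few interferers. Section~\ref{sec:disc} discusses extensions and what remains open.

\section{Line-of-Sight Interference Channel with Selection}
\label{sec:model}

We use the LOS model of \cite{LE} with $r\ge2$ receive chains, under the following assumptions.
\begin{enumerate}[label=A\arabic*]
\item There are $K>r$ single-antenna transmitters in the far field, each received with power $P$. The noise is white, with variance $\sigma^2$ per antenna.
\item Each receiver has elements at positions $0,1,\dots,N$, measured in wavelengths, and connects $r$ of them to its chains.
\item Each receiver knows its directions of arrival.
\end{enumerate}
The receivers act separately, so we consider one of them. Put $m=K-1$. Let $\theta_0$ be the desired direction and $\theta_1,\dots,\theta_m$ the interfering ones. Only the points $x_k=\cos\theta_k$ of $\T=\R/\Z$ matter. To prove a statement for almost all directions, we may therefore take $x_0,\dots,x_m$ independent and uniform on $\T$.

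Write $e(t)=\exp(2\pi\jmath t)$, where $\jmath^2=-1$. Let $\|t\|$ be the distance from $t$ to $\Z$, and let $\mu$ be the uniform probability measure on a torus. A \emph{beamformer} consists of a selection $\vn=(n_1,\dots,n_r)$ of distinct positions and a nonzero vector $\vw\in\mathbb C^r$. Its pattern and normalized gain are
\[
p(x)=\sum_{i=1}^r w_i\,e(n_ix),\qquad g(x)=\frac{|p(x)|^2}{r\|\vw\|_2^2}\le1 .
\]
The signal-to-interference-plus-noise ratio is
\begin{equation}\label{eq:sinr}
\mathrm{SINR}=\frac{rP\,g(x_0)}{\sigma^2+rP\sum_{k=1}^m g(x_k)} .
\end{equation}

\section{The Optimal Rate of Ergodic Nulling}
\label{sec:main}

Put $\Gamma_r=1$ for even $r$ and $\Gamma_r=1-\frac1{3r}$ for odd $r$. Thus $\Gamma_r\ge8/9$.

\begin{theorem}[Main Theorem]\label{thm:main}
For each $r\ge2$ there is a number $K_0(r)$, with $K_0(2)=3$ and $K_0(3)=4$, such that the following holds for all $K>r$ and almost all directions. Let $\delta,\tau>0$, and let $N$ be sufficiently large.
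\begin{enumerate}[label=(\alph*)]
\item Some beamformer satisfies
\[
g(x_0)>\Gamma_r-\delta,\qquad \max_{1\le k\le m}g(x_k)\le N^{-\frac{2(r-1)}{K-2}+\tau}.
\]
\item If $K\ge K_0(r)$, then every beamformer satisfies
\[
\max_{1\le k\le m}g(x_k)\ge N^{-\frac{2(r-1)}{K-2}-\tau}.
\]
\end{enumerate}
\end{theorem}

Note that part (b) places no condition on the desired user, so giving up the desired gain does not improve the exponent. Substituting both parts in \eqref{eq:sinr} gives the degrees of freedom (DoF) per user.

\begin{coro}\label{cor:dof}
Let $K\ge K_0(r)$, $\alpha>0$ and $N=\lfloor P^\alpha\rfloor$. For almost all directions, the maximum over all beamformers satisfies
\[
\lim_{P\to\infty}\frac{\log(1+\max\mathrm{SINR})}{\log P}=\min\Big\{1,\frac{2\alpha(r-1)}{K-2}\Big\}.
\]
\end{coro}

The proof of part (a) uses a second-moment estimate in place of Weyl's theorem. We state it for general sets, as needed in Section~\ref{sec:few}.

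\begin{lemma}\label{lem:hit}
Let $\mathcal A\subset\T^D$ have positive measure, and let $\vx$ be uniform on $\T^D$. For large $N$, the probability that no integer $d\in[N/2,N]$ puts $d\vx$ within distance $1/N$ of $\mathcal A$ is at most $C_D\log N/(N\mu(\mathcal A))$.
\end{lemma}
\begin{proof}
Let $f=\max\{0,1-N\operatorname{dist}(\cdot,\mathcal A)\}$ and $a=\int f\ge\mu(\mathcal A)$. We may assume $a\ge1/N$. Let $\mathcal P$ be the set of primes in $[N/2,N]$, and put $Y=\sum_{q\in\mathcal P}f(q\vx)$. For distinct $q,q'\in\mathcal P$, the covariance of $f(q\vx)$ and $f(q'\vx)$ is $\sum_{\vk\ne0}\hat f(q'\vk)\overline{\hat f(q\vk)}$. Hence
\[
\operatorname{Var}Y\le|\mathcal P|\sum_{\vk\ne0}(1+\omega(\vk))|\hat f(\vk)|^2,
\]
where $\omega(\vk)$ counts the primes of $\mathcal P$ that divide $\vk$. Treating $|\vk|\le N^2$ and $|\vk|>N^2$ separately gives $\omega(\vk)\le3+|\vk|^2/N^3$. Also $\sum|\hat f|^2\le a$, and $\sum|\vk|^2|\hat f(\vk)|^2\le C_DN^2$ because $f$ is $N$-Lipschitz. So $\operatorname{Var}Y\le C_D|\mathcal P|a$. Chebyshev's inequality gives $\Pr(Y=0)\le C_D/(|\mathcal P|a)$, and $|\mathcal P|$ has order $N/\log N$.
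\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For distinct nodes $\vnu=(\nu_1,\dots,\nu_r)$ define
\begin{equation}\label{eq:dd}
v_i=\prod_{l\ne i}(\nu_i-\nu_l)^{-1},\qquad q_{\vnu}(y)=\sum_i v_i\,e(\nu_iy).
\end{equation}
These are the weights of a divided difference: $\sum_iv_i\nu_i^l$ equals $0$ for $l<r-1$ and $1$ for $l=r-1$. So $q_{\vnu}$ has a zero of order $r-1$ at $0$. For increasing nodes the signs of the $v_i$ alternate.

We first choose nodes for which
\begin{equation}\label{eq:gain}
\frac{(\sum_i|v_i|)^2}{r\sum_iv_i^2}>\Gamma_r-\frac\delta2 .
\end{equation}
The nodes $(0,1)$ and $(0,1,2)$ give moduli proportional to $(1,1)$ and $(1,2,1)$. Given $l\ge2$ nodes and $b>0$, append the nodes $T$ and $T+bT^{2-l}$, and multiply all weights by $T^2$. As $T\to\infty$, the old moduli tend to their previous values and both new moduli tend to $1/b$. Repeating this, we can approach the proportions $(1,\dots,1)$ for even $r$ and $(1,2,1,\frac32,\dots,\frac32)$ for odd $r$. At these proportions the left side of \eqref{eq:gain} equals $\Gamma_r$. That side is continuous in the nodes and invariant under dilation. We may therefore take increasing nonnegative integer nodes with $\nu_i\equiv i\pmod2$. Then $|q_{\vnu}(1/2)|=\sum_i|v_i|$.

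Fix a small $\eta>0$. The vector $(x_k-x_1)_{k\ne1}$ is uniform on $\T^m$. Apply Lemma~\ref{lem:hit} to it, with a box whose volume has order $N^{-1+\tau}$. Except with probability $O(N^{-\tau}\log N)$, some $d\le N$ satisfies
\[
\|d(x_0-x_1)-\tfrac12\|\le\eta,\qquad \|d(x_k-x_1)\|\le N^{-\frac{1-\tau}{m-1}}\quad(2\le k\le m).
\]
By the Borel--Cantelli lemma, this almost surely holds for all large powers of two $N$. The pattern $p(x)=q_{\vnu}(d(x-x_1))$ uses $r$ positions in $[0,\nu_rN]$. It has $g(x_0)>\Gamma_r-\delta$ if $\eta$ is small, and $g(x_k)=O(N^{-2(r-1)(1-\tau)/(m-1)})$ for $k\ge1$. Since $\tau$ is arbitrary, constant factors in $N$ are immaterial, and (a) follows.
\end{proof}

The same lemma gives the cost of the scheme in \cite{LE}, where $\vw=(1,1)$ and the spacing $d$ yields $g(x)=\cos^2(\pi dx)$.

\begin{prop}
For almost all directions, the least $d\in\mathbb N$ with $\cos^2(\pi dx_0)>1-\delta$ and $\cos^2(\pi dx_k)<\delta$ for $1\le k\le m$ is $\delta^{-K/2+o(1)}$ as $\delta\to0$.
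\end{prop}
\begin{proof}
The conditions say that $d(x_0,\dots,x_m)$ lies in a cube whose volume has order $\delta^{K/2}$. The probability that some $d\le\delta^{-K/2+\tau}$ works is $O(\delta^\tau)$. By Lemma~\ref{lem:hit}, applied to the concentric cube of half the side, the probability that no $d\le\delta^{-K/2-\tau}$ works is $O(\delta^\tau\log(1/\delta))$. Apply the Borel--Cantelli lemma along $\delta=2^{-l}$, and use monotonicity in $\delta$.
\end{proof}

\section{Converse for Arbitrary Selections and Weights}
\label{sec:conv}

In this section $C$ and $c$ denote positive constants that depend only on $r$ and may change from line to line. In particular they do not depend on $m$. We take $N$ large in terms of $r$, $m$ and $\tau\in(0,1)$, and put
\[
\kappa=\frac{1+\tau}{m-1},\qquad \rho=N^{-\kappa},\qquad \eps=\rho^{r-1},\qquad M=m-r+1,\qquad \br z=|z|+\eps .
\]
Thus $N\rho^{m-1}=N^{-\tau}$. A sum of exponentials is \emph{normalized} if its largest coefficient has modulus $1$. A selection is \emph{bad} if it carries a normalized pattern with $|p(x_k)|\le\eps/r$ for all $1\le k\le m$. We shall prove that for $K\ge K_0(r)$,
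\begin{equation}\label{eq:goal}
\Pr(\text{some selection is bad})\le\rho+N^{-\tau+o(1)}.
\end{equation}
If no selection is bad, then every beamformer has $\max_{k\ge1}g(x_k)\ge\eps^2/r^4$. So \eqref{eq:goal}, the Borel--Cantelli lemma along powers of two, and monotonicity in $N$ prove Theorem~\ref{thm:main}(b).

\subsection{Preliminaries and two receive chains}

We use two facts about a sum $u(t)=\sum_{i=1}^nc_ie(\lambda_it)$ with real frequencies and $n\le r^2$ terms, on an interval $J$.
\begin{enumerate}[label=F\arabic*]
\item (Tur\'an--Nazarov inequality \cite{Nazarov}.) If $E\subset J$ has positive measure, then $\sup_J|u|\le(C|J|/|E|)^{n-1}\sup_E|u|$, whatever the frequencies.
\item If $\max_i|\lambda_i||J|\le C$, then $\sup_J|u^{(l)}|\le C|J|^{-l}\sup_J|u|$ for $l\le r$. Moreover, $u$ has at most $C$ zeros in $J$ unless $u\equiv0$.
\end{enumerate}
To see F2, rescale $J$ to $[0,1]$. Then $u$ solves a monic linear differential equation of order $n$ whose constant coefficients lie in a compact set. The solutions with unit initial data form a compact family of nonzero entire functions, and both claims follow from compactness and Hurwitz's theorem.

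If $u$ has at most $r$ terms, with coefficients and frequencies bounded by $C$, then
\begin{equation}\label{eq:logder}
\int_0^1\frac{\br{u'}}{\br u}\,dt\le C\log N .
\end{equation}
Indeed, by F2 each of $v=\operatorname{Re}u$ and $v=\operatorname{Im}u$ has at most $C$ intervals of monotonicity. On each of them the integral of $|v'|/(|v|+\eps)$ is at most $C\log(1/\eps)$.

The next lemma removes the freedom in the weights.

\begin{lemma}\label{lem:interp}
Fix $\vn$. Let $\tilde p$ be the normalized pattern on $\vn$ that vanishes at $x_1,\dots,x_{r-1}$, and let $E=\{x:|\tilde p(x)|\le\eps\}$. Then $\mu(E)\le C\rho$ and
\[
\Pr(\vn\text{ is bad})\le\binom m{r-1}\,\mathbb E\big[\mu(E)^M\big].
\]
\end{lemma}
\begin{proof}
The first claim follows from F1, since $\sup|\tilde p|\ge1$. Almost surely no minor of the $m\times r$ matrix $(e(n_ix_k))$ vanishes, so $\tilde p$ is unique up to a phase. Choose an $(r-1)\times(r-1)$ minor of largest modulus $\Delta$, say in rows $1,\dots,r-1$. Let $\mathbf H(x)$ consist of these $r-1$ rows and the row $(e(n_ix))_i$. Then $\tilde p(x)=\det\mathbf H(x)/\Delta$ up to a phase. If $\vw$ shows that $\vn$ is bad, the identity $\det(\mathbf H)\vw=\operatorname{adj}(\mathbf H)\mathbf H\vw$ at $x=x_k$ gives $|\det\mathbf H(x_k)|\le\Delta\eps$. So the remaining $M$ points lie in $E$. Now sum over the choice of rows.
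\end{proof}

Translating a selection does not affect whether it is bad. For $r=2$ there are thus $N$ selections to consider, and their total probability is $O(N\rho^{m-1})$. This proves \eqref{eq:goal} for $r=2$ and all $K\ge3$.

\subsection{Three receive chains}

Let $r=3$ and $m\ge3$, so that $\eps=\rho^2$. In the proof of Lemma~\ref{lem:interp}, suppose that the largest minor uses interferers $1,2$ and antennas $1,2$. Subtract $x_1$ from all the points. Put $a=n_2-n_1$, $b=n_3-n_1$, $u_k=e(ax_k)$ and $v_k=e(bx_k)$, so that $u_1=v_1=1$. By maximality, and after exchanging antennas $1$ and $2$ if necessary,
\[
|v_2-1|\le|u_2-v_2|\le|u_2-1|,\qquad |u_k-1|\le|u_2-1|\quad\text{for all }k\ge1.
\]
Put $\zeta=(v_2-1)/(u_2-1)$. Then $|\zeta|\le1$ and $|1-\zeta|\ge\frac12$. If the selection is bad, then
\begin{equation}\label{eq:line}
|v_k-1-\zeta(u_k-1)|\le\eps\qquad(k\ge1).
\end{equation}
Round $\max\{|u_2-1|,\eps\}$ and $\max\{|v_2-1|,\eps\}$ up to powers of two $\delta_1\ge\delta_2$. Put $\ell=\min\{\delta_1,\eps/\delta_2\}\ge c\eps$. Then $|\zeta|\le C\delta_2/\delta_1$, and so $|\zeta|\ell^2\le C\eps$.

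For $|u|=1$, factoring a quadratic with roots $1$ and $u_2$ gives
\[
\big||1+\zeta(u-1)|^2-1\big|=|\zeta|\,|1-\zeta|\,|u-1|\,|u-u_2| .
\]
By \eqref{eq:line}, this is at most $C\eps$ at $u=u_k$. Hence $u_k$ is within $C\ell$ of $u_1$ or $u_2$. Linearize \eqref{eq:line} at that point; the error is $O(|\zeta|\ell^2+\eps)=O(\eps)$. It follows that $(ax_k,bx_k)$ lies in one of two parallelograms determined by $x_2$. Each is a translate of
\[
\{(t,t'):|t|\le C\ell,\ |t'-\lambda t|\le C\eps\}\quad\text{for some }|\lambda|\le|\zeta| .
\]

Let $(a',b')=(a,b)/\gcd(a,b)$, and let $H$ be the power of two with $H\le\max\{|a'|,|b'|\}<2H$. There are at most $CNH$ pairs $(a,b)$ for each $H$. The curve $y\mapsto(a'y,b'y)$ lifts to the lines $b't-a't'\in\Z$. Chord lengths of a convex set are unimodal. So the probability of landing in a convex set is at most its area plus its longest chord along these lines, measured in $y$. For our parallelograms, the longest chord $\chi$ is at most $C\ell/H$. If $H\le c\delta_1/\delta_2$, then $|b'-\lambda a'|\ge\frac12$, and also $\chi\le C\eps$. The same principle bounds the probability of the given $\delta_1,\delta_2$ by $C\delta_1(\delta_2+1/H)$.

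Each triple $(H,\delta_1,\delta_2)$ therefore contributes at most
\[
C^mN\delta_1(H\delta_2+1)\big[(\ell\eps)^{m-2}+\chi^{m-2}\big].
\]
Since $H\le N$ and $\ell\delta_2\le\eps$, the first term is $O(N^2\eps^{m-1}+N\eps^{m-2})$. If $H\le c\delta_1/\delta_2$, the second term is $O(N\eps^{m-2})$. Otherwise $\delta_1\le CH\delta_2$, which gives $\delta_1(H\delta_2+1)\chi\le C\eps$ and $\chi^2\le C\eps$. The second term is then $O(N\eps^{(m-1)/2})$. As $m\ge3$, all these bounds are $O(N^{-\tau})$. There are $O(\log^3N)$ triples, so \eqref{eq:goal} holds for $r=3$ and all $K\ge4$.

\subsection{Selections of dimension at least two}

For general $r$ we classify the selections by their small integer relations. Let $Q=\eps^{-C_1}$, where $C_1$ depends only on $r$ and is chosen in Lemma~\ref{lem:budget}. Given $\vn$, let $V\subset\R^r$ be the orthogonal complement of the set
\[
\{\vk\in\Z^r:\|\vk\|_\infty\le Q,\ \vk\cdot\vone=\vk\cdot\vn=0\}.
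\]
Then $V$ contains $\vone$ and $\vn$, and there are at most $\rho^{-C}$ possible spaces $V$. Its image $G$ in $\T^r$ is a subtorus, and $\int_G$ denotes the mean over $G$. For a nonempty $I\subset\{1,\dots,r\}$, let $s(I)+1$ be the dimension of the projection of $V$ to $\R^I$. Since the $n_i$ are distinct, $s(I)\ge1$ when $|I|\ge2$, and each difference of two coordinates is uniformly distributed on $G$. We call $s(\{1,\dots,r\})$ the \emph{dimension} of $\vn$.

This subsection shows that, with high probability, all bad selections have dimension one. The idea is that a selection of dimension $s$ has about $N^s$ possibilities, while a single differentiation along $G$ can remove $s$ of its antennas.

A \emph{polynomial on $I$} is a function $f(\vz)=\sum_{i\in I}c_ie(z_i)$ with $|c_i|\le r$. Thus a normalized pattern has the form $f(x\vn)$. For $\beta\in V$ put $f^\beta=\sum_{i\in I}\beta_ic_ie(z_i)$. Suppose that $|\beta_i|\le r$ on $I$, and that $\psi\ge0$ is invariant under the flow $\vz\mapsto\vz+t\beta$. Averaging \eqref{eq:logder} along this flow gives
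\begin{equation}\label{eq:flow}
\int_G\psi\,\frac{\br{f^\beta}}{\br f}\le C\log N\int_G\psi .
\end{equation}
Similarly, if $f$ has two terms, one with coefficient of modulus $W$, then \eqref{eq:logder} gives
\begin{equation}\label{eq:binom}
\int_G\frac{\br W}{\br f}\le C\log N .
\end{equation}

Put $\vartheta=1/(2r^2)$. A \emph{bracket on $I$} is a function $\br{|f|-W}$, where $f$ is a polynomial on $I$ and $0\le W\le r$. This includes $\br f$ and $\br W$. A \emph{test function on $I$} is built from such brackets and the constant $1$ by at most ten operations. Each operation is a sum, a product, a quotient, or raising to the power $\vartheta$. Define
\[
\Sc[\phi]=\frac1{\log N}\sum_{k=1}^m\log\phi(x_k\vn),\qquad X(f)=\Sc[1/\br f].
\]
We write $a\preceq b$ for $a\le b+C\kappa$. Multiplying $\phi$ by a factor between $c$ and $C$ changes $\Sc[\phi]$ by less than $\kappa$, because $N$ is large. We shall renormalize polynomials by such factors without comment.

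\begin{lemma}\label{lem:budget}
With probability at least $1-\rho$, the following holds for all $\vn$ and $I$. Every test function $\phi$ on $I$ with $\int_G\phi\le\log^3N$ satisfies $\Sc[\phi]\preceq s(I)$.
\end{lemma}
\begin{proof}
A test function lies between $\eps^C$ and $\eps^{-C}$. It changes by a factor of at most $2$ when $\vz$, the coefficients and the numbers $W$ move by $O(\eps^2)$. The product Fej\'er kernel $F$ of degree $\lfloor Q\rfloor$ has mass at most $C/(Q\eps^2)$ outside the cube $\|\vz\|_\infty\le\eps^2$. So for $C_1$ large enough, $\phi/4\le\phi*F\le4\phi$.

The function $\phi$ is invariant under $\vz\mapsto\vz+t\vone$. Hence every frequency $\vk$ of $\phi*F$ has $\vk\cdot\vone=0$ and $\|\vk\|_\infty\le Q$. For such $\vk$, we have $\vk\cdot\vn=0$ if and only if $\vk\perp V$. So $\phi*F$ has the same mean on the curve $x\vn$ as on $G$, and
\[
\int_0^1\phi(x\vn)\,dx\le16\log^3N .
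\]

Round the parameters of $\phi$ to a grid of mesh $\eps^2$. This leaves at most $\rho^{-C}$ test functions. The function $x\mapsto\phi(x\vn)$ depends on $\vn$ only through the differences of the $n_i$ with $i\in I$. Given $V$, these are determined by $s(I)$ of them. So for each $I$ and each value $s$ of $s(I)$, at most $N^s\rho^{-C}$ functions of $x$ arise, each with integral at most $32\log^3N$. By independence, Markov's inequality and a union bound, with probability at least $1-\rho$ they all satisfy
\[
\prod_{k=1}^m\phi(x_k\vn)\le N^s\rho^{-C}(32\log^3N)^m .
\]
Undoing the rounding and taking logarithms proves the lemma.
\end{proof}

For the rest of this subsection, assume that the event of Lemma~\ref{lem:budget} occurs.

\emph{Reduction step.} Let $f$ be normalized on $I$, with $|I|\ge2$ and $s=s(I)$. Choose $o\in I$ with $|c_o|=1$. The linear forms $z_i-z_o$ on $V$, for $i\in I$, span a space of dimension $s$. Choose $B\subset I\setminus\{o\}$, with $|B|=s$, whose forms are a basis of maximal volume. By Cramer's rule, every $z_i-z_o$ is a combination of this basis with coefficients of modulus at most $1$. Since $\vone\in V$, there is $\beta\in V$ with $\beta_o=1$ and $\beta=0$ on $B$, and it satisfies $|\beta_i|\le s+1\le r$ on $I$. Thus $f^\beta$ is a polynomial on $I\setminus B$ whose largest coefficient has modulus in $[1,r]$. By \eqref{eq:flow} and Lemma~\ref{lem:budget},
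\begin{equation}\label{eq:step}
X(f)\preceq X(f^\beta)+s .
\end{equation}
A normalized monomial has $X\le0$. So by induction, every normalized $f$ on $I$ satisfies
\begin{equation}\label{eq:weak}
X(f)\preceq|I|-1 .
\end{equation}

We need to improve \eqref{eq:weak} by a constant when $s(I)\ge2$. Call $b\in I$ \emph{free in $I$} if some vector of $V$ equals $1$ at $b$ and vanishes on $I\setminus\{b\}$. In that case $s(I\setminus\{b\})=s(I)-1$.

\begin{lemma}\label{lem:free}
If $|I|\ge3$ and $I$ has a free index, then every normalized $f$ on $I$ satisfies $X(f)\preceq|I|-1-\vartheta$.
\end{lemma}
\begin{proof}
Let $s=s(I)$, and let $b$ be free. If $s=|I|-1$, all indices are free, and we choose $b$ with $|c_b|$ smallest. Write $f=h+c_be(z_b)$ and $W=|c_b|$. By \eqref{eq:flow} in the free direction,
\begin{equation}\label{eq:free}
\int_G\psi\,\frac{\br W}{\br f}\le C\log N\int_G\psi
\end{equation}
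for every $\psi\ge0$ that depends only on the coordinates in $I\setminus\{b\}$. If $s\le|I|-2$ and $W\ge\frac12$, take $\psi=1$. Lemma~\ref{lem:budget} gives $X(f)\preceq s\le|I|-2$, and we are done.

In the remaining cases $h$ is normalized. Moreover, $|h|^2-W^2$, written as a sum of distinct characters of $G$, has a coefficient of modulus at least $W^2/r^2$. If $s=|I|-1$, this holds because the characters $e(z_i-z_l)$ with $i\ne l$ in $I$ are distinct and $W$ is the smallest modulus. If $W<\frac12$, it holds because $\sup_G|h|\ge1$. Apply F1 along the cosets of a closed one-parameter subgroup of $G$ that separates these characters. For $W>0$ and $0<\eta\le1$, this shows that $\big||h|-W\big|\le\eta W$ on a fraction at most $C\eta^{1/r^2}$ of $G$. Consequently
\[
\Phi=1+\frac{\br W}{\br{|h|-W}}\qquad\text{satisfies}\qquad\int_G\Phi^\vartheta\le C .
\]

Let $\beta$ come from the reduction step for $h$, and put $\phi=\Phi^\vartheta\br{h^\beta}/\br h$. We claim that
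\begin{equation}\label{eq:joint}
\int_G\phi\le C\log N .
\end{equation}
Where $\Phi\le4$, this follows from \eqref{eq:flow}. Elsewhere $W>0$ and $W/2\le|h|\le2W$, so $\phi\le(1+2|h^\beta|/W)\Phi^\vartheta$. It therefore suffices to bound the integral of $|h^\beta|\Phi^\vartheta/W$ over $\{|h|\le2W\}$. Fix $\vz\in G$ and put $u(t)=h(\vz+t\beta)$ for $t\in[0,1]$.
\begin{itemize}
\item If $\sup|u|\le2W$, then $|u'|\le CW$ by F2. The segment contributes at most $C\int_0^1\Phi^\vartheta dt$.
\item Otherwise, by F2, the set $\{|u|\le2W\}$ consists of at most $C$ intervals $J$, each with an endpoint where $|u|=2W$. On each $J$, F2 gives $|u'|\le CW/|J|$. Also $\sup_J\big||u|^2-W^2\big|=3W^2$, so F1 gives $\int_J\Phi^\vartheta dt\le C|J|$. The segment contributes at most $C$.
\end{itemize}
Averaging over $\vz$ proves \eqref{eq:joint}.

Put $Y=\Sc[1+\br W/\br f]$ and $U=X(h)-X(h^\beta)$. Since $|f|\ge\big||h|-W\big|$, we have $\Sc[\Phi]\ge Y$. Apply Lemma~\ref{lem:budget} to $\phi$ on $I\setminus\{b\}$. Using \eqref{eq:free}, apply it also to $\phi\,(1+\br W/\br f)$ on $I$. This gives
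\[
U+\vartheta Y\preceq s-1,\qquad U+(1+\vartheta)Y\preceq s .
\]
Combining these with weights $\vartheta$ and $1-\vartheta$ yields $U+Y\preceq s-\vartheta$. Finally, $\br h\le\br f+W$ gives $X(f)\le X(h^\beta)+U+Y$, and $X(h^\beta)\preceq|I|-1-s$ by \eqref{eq:weak}.
\end{proof}

\begin{lemma}\label{lem:slack}
If $s(I)\ge2$, then every normalized $f$ on $I$ satisfies $X(f)\preceq|I|-1-\vartheta/2$.
\end{lemma}
\begin{proof}
We use induction on $|I|$. Take $s$, $B$ and $\beta$ from the reduction step, and put $L=I\setminus B$. If $s(L)\ge2$, use \eqref{eq:step} and the induction hypothesis. If $|L|=1$, every index is free and Lemma~\ref{lem:free} applies. So assume $s(L)=1$.

The vectors of $V$ that vanish on $L$ project onto a subspace of $\R^B$ of dimension $s-1$. Solving its equation for the variable with the largest coefficient, we write this hyperplane as
\[
\gamma_{b^*}=\sum_{b\in B\setminus\{b^*\}}\lambda_b\gamma_b,\qquad|\lambda_b|\le1 .
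\]
If all $\lambda_b$ vanish, then every $b\in B\setminus\{b^*\}$ is free in $I$, and Lemma~\ref{lem:free} applies. Otherwise $b^*$ is free in $L\cup\{b^*\}$. The part $f_*$ of $f$ on this set is normalized, because $o\in L$. So Lemma~\ref{lem:free} gives $X(f_*)\preceq|L|-\vartheta$.

Choose $b\in B\setminus\{b^*\}$ with $W=|c_b|$ largest. Take $\gamma\in V$ with $\gamma_b=1$, $\gamma_{b^*}=\lambda_b$, and $\gamma=0$ on the rest of $I$. Put $\psi=1+\br W/\br{f^\gamma}$. This function is invariant under the flow of $\beta$, since $\beta=0$ on $B$. By \eqref{eq:binom}, $\int_G\psi\le C\log N$.

Applying the reduction step $|L|-2$ times to $f^\beta$ gives a normalized two-term polynomial $f_2$ on a subset of $L$, with
\[
X(f^\beta)\preceq|L|-2+X(f_2).
\]
The function $1/\br{f_2}$ is invariant under the flow of $\gamma$, and its integral is at most $C\log N$ by \eqref{eq:binom}.

By \eqref{eq:flow}, Lemma~\ref{lem:budget} now applies to the two test functions
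\[
\psi\,\frac{\br{f^\beta}}{\br f}\qquad\text{and}\qquad\frac1{\br{f_2}}\Big(1+\frac{\br{f^\gamma}}{\br f}\Big).
\]
The first gives
\begin{equation}\label{eq:one}
X(f)\preceq s+|L|-2+X(f_2)-\Sc[\psi].
\end{equation}
The second gives $\Sc[1+\br{f^\gamma}/\br f]\preceq s-X(f_2)$. Pointwise,
\[
\frac{\br{f_*}}{\br f}\le1+\frac{rW}{\br f}\le r\,\psi\,\Big(1+\frac{\br{f^\gamma}}{\br f}\Big).
\]
Therefore
\begin{equation}\label{eq:two}
X(f)\preceq|L|-\vartheta+\Sc[\psi]+s-X(f_2).
\end{equation}
Add \eqref{eq:one} and \eqref{eq:two}, and use $|I|=s+|L|$.
\end{proof}

A bad selection carries a normalized $f$ with $\br{f(x_k\vn)}\le2\eps$ for all $k\ge1$. Since $m\kappa>1$, this gives $X(f)\ge r-1$ for large $N$. If the dimension is at least two, Lemma~\ref{lem:slack} gives $X(f)\le r-1-\vartheta/2+C\kappa$. As $\kappa\le2/(m-1)$, these are incompatible once $m$ exceeds a constant depending only on $r$. So with probability at least $1-\rho$, all bad selections have dimension one.

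\subsection{Selections of dimension one}

Write $\vn=n\vone+d\vnu$, where $1\le d\le N$ and $\vnu$ has coprime integer entries with minimum $0$. Let $H$ be its largest entry. In dimension one, $V$ is spanned by $\vone$ and $\vnu$, so at most $\rho^{-C}$ vectors $\vnu$ occur. The points $y_k=dx_k$ are independent and uniform. We may therefore apply Lemma~\ref{lem:interp} to $\vnu$ and the $y_k$, and multiply the result by $N$.

The next lemma describes the patterns for which the bound $\mu(E)\le C\rho$ is nearly attained. Recall $q_{\vnu}$ from \eqref{eq:dd}. It is a polynomial of degree $H$ in $e(y)$. Let $Z_{\vnu}\subset\T$ be the set of arguments of its complex roots, divided by $2\pi$. Then $|Z_{\vnu}|\le H$.

\begin{lemma}\label{lem:rigid}
There are $c_0,C>0$, depending only on $r$, with the following property. Let $q$ be a normalized pattern with frequencies $\vnu$, and let $E=\{|q|\le\eps\}$. Suppose that $\mu(E)\ge\rho/A$, where $\log N\le A\le\rho^{-c_0}$. Then $H\le A^C$, and $E$ lies within distance $\rho A^C$ of a translate of $Z_{\vnu}$.
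\end{lemma}
\begin{proof}
We choose $c_0$ last, so that every quantity $\rho A^C$ below is at most $\rho^{1/2}$. Shift and relabel the frequencies, and multiply $q$ by a phase, so that
\[
\nu_0=0,\qquad0<|\nu_1|\le\dots\le|\nu_{r-1}|,
\]
and the constant coefficient of $q$ is $1$. This changes neither $E$ nor $Z_{\vnu}$.

\emph{Step 1: localization.} Put $q_0=q$ and $q_{l+1}=q_l-q_l'/(2\pi\jmath\nu_{r-1-l})$. Then $q_l$ has frequencies $\nu_0,\dots,\nu_{r-1-l}$, coefficients bounded by $2^l$, and constant term $1$. Applying \eqref{eq:logder} on intervals of length $1/|\nu_{r-1-l}|$ gives $\int_\T\br{q_{l+1}}/\br{q_l}\le C\log N$. By Markov's inequality, all these ratios are at most $A^C/\rho$ on a subset $E'\subset E$ of measure at least $\rho/(2A)$. So $|q_{r-2}|\le\rho A^C$ on $E'$.

Since $q_{r-2}=1+c'e(\nu_1y)$, the set $E'$ is covered by $|\nu_1|$ equally spaced arcs of a common length $\ell=\rho A^C/|\nu_1|$. Call such an arc $J$ \emph{rich} if $\mu(E\cap J)\ge\rho/(4A|\nu_1|)$. The rich arcs cover measure at least $\rho/(4A)$ of $E'$, so they form a fraction at least $A^{-C}$ of all the arcs. By F1,
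\begin{equation}\label{eq:rich}
\sup_J|q|\le\eps A^C\quad\text{on each rich arc }J .
\end{equation}

\emph{Step 2: the bound on $H$.} For $i\ge1$, put $h_i=\min\{\ell/r,1/(2|\nu_i|)\}$ and $\eta_i=\min\{1,\ell|\nu_i|\}\ge\rho$. The operator
\[
(D_iu)(y)=\frac{u(y+h_i)-e(\nu_ih_i)u(y)}{1-e(\nu_ih_i)}
\]
fixes constants and removes the frequency $\nu_i$. Its denominator has modulus at least $\eta_i/r$. Apply all the $D_i$ to $q$, and evaluate at the left endpoint of a rich arc. By \eqref{eq:rich}, $1\le\eps A^C/\prod_i\eta_i$. Hence $\eta_{r-1}\le\rho A^C<1$, and so $|\nu_{r-1}|\le A^C|\nu_1|$.

Next apply all the operators except $D_i$. This gives $|1+c_i'e(\nu_iy)|\le\rho A^C$ at the left endpoint $y$ of every rich arc, with $c_i'$ independent of the arc. So at these endpoints $\nu_iy$ lies in a fixed arc of length $\rho A^C$. Over all the left endpoints, $\nu_iy$ is uniformly distributed on $d_i$ equally spaced points, where $d_i$ is the reduced denominator of $\nu_i/\nu_1$. Therefore $A^{-C}\le\rho A^C+1/d_i$, which gives $d_i\le A^C$. Since the $\nu_i$ are coprime, $\nu_1$ divides $\prod_id_i$. Thus $H\le2|\nu_{r-1}|\le A^C$.

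\emph{Step 3: the location of $E$.} Translate $y$ so that a rich arc starts at $0$. Now $\ell\ge\rho A^{-C}$ and $\ell H\le1$. So \eqref{eq:rich} and F2 give $|q^{(l)}(0)|\le\rho^{r-1-l}A^C$ for $0\le l\le r-1$.

By the Vandermonde determinant, we can expand $q=\sum_{i=0}^{r-1}b_iq_{\vnu}^{(i)}$. Comparing constant terms gives $|b_0|=\prod_{i\ge1}|\nu_i|\ge1$. The zero of $q_{\vnu}$ at $0$ gives
\[
q^{(l)}(0)=(2\pi\jmath)^{r-1}b_{r-1-l}+\sum_{i>r-1-l}O(H^C)\,b_i .
\]
Taking $l=0,1,\dots$ in turn, we obtain $|b_i|\le\rho^iA^C$.

Let $y$ have distance $\Delta>0$ from $Z_{\vnu}$. Then $e(y)$ has distance at least $c\Delta$ from every root. Factoring $q_{\vnu}$ and using Leibniz's rule gives
\[
|q_{\vnu}^{(i)}(y)|\le(CH/\Delta)^i|q_{\vnu}(y)|\qquad(i\le r-1).
\]
The operator $\prod_{i\ge1}\big(1-(2\pi\jmath\nu_i)^{-1}\frac d{dy}\big)$ sends $q_{\vnu}$ to a constant of modulus at least $H^{1-r}$. Hence $|q_{\vnu}(y)|\ge A^{-C}\Delta^{r-1}$. If $\Delta\ge\rho A^{C'}$ with $C'$ large enough in terms of $r$, these estimates give $|q(y)|\ge\frac12|q_{\vnu}(y)|>\eps$. So $y\notin E$.
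\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}(b)]
Let $E$ be the set of Lemma~\ref{lem:interp} for $\vnu$. It contains $y_1,\dots,y_{r-1}$, and $\mu(E)\le C\rho$. Let $A$ range over the numbers $2^l\log N\le\rho^{-c_0}$ with $l\ge0$. Either $\mu(E)\le2\rho^{1+c_0}$, or for some such $A$,
\[
\rho/A\le\mu(E)\le(\rho/A)\log^2N .
\]
By Lemma~\ref{lem:rigid}, the second case is possible for at most $A^C$ vectors $\vnu$. It also forces each $y_i-y_1$, for $2\le i\le r-1$, to lie within $\rho A^C$ of $Z_{\vnu}-Z_{\vnu}$. This has probability at most $\rho^{r-2}A^C$. Therefore
\[
\sum_{\vnu}\mathbb E\big[\mu(E)^M\big]\le\rho^{-C}(2\rho^{1+c_0})^M+\sum_AA^C\rho^{r-2}\Big(\frac{\rho\log^2N}A\Big)^M .
\]
Recall that $M+r-2=m-1$. Once $M$ exceeds a constant depending only on $r$, the right side is at most $\rho^{m-1}N^{o(1)}$. Summing over $d\le N$, some selection of dimension one is bad with probability at most $N^{-\tau+o(1)}$. Together with the previous subsection, this proves \eqref{eq:goal}.
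\end{proof}

\section{Deeper Nulls for Few Interferers}
\label{sec:few}

The cases $r=2$ and $r=3$ suggest that Theorem~\ref{thm:main}(b) might hold for every $K>r$. This is false. When the interferers are few, it pays to lower the order of the null by two, and to use the two freed antennas to cancel the residue.

\begin{theorem}\label{thm:few}
Let $K>r\ge4$. There is $c>0$ such that, for almost all directions, every $\tau>0$ and all large $N$, some beamformer satisfies
\[
g(x_0)\ge c,\qquad\max_{1\le k\le m}g(x_k)\le N^{-\frac{2(r-3)}{K-2}-\frac2{K-r+1}+\tau}.
\]
\end{theorem}

This exponent is strictly better than that of Theorem~\ref{thm:main} exactly when $K\le2r-5$. Hence $K_0(r)\ge2r-4$ for all $r\ge6$.

\begin{proof}
Constants may now depend on $r$ and $K$. Let $\tau$ be small, and put $h=r-3$ and $M=m-r+1$. Define $\rho$ and $\eta$ by
\[
N\rho^{m-1}=N^\tau,\qquad N\eta^{M+1}=N^{2\tau}.
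\]
For an integer $d\in[N/2,N]$, put $y_k=d(x_k-x_1)\in[-\frac12,\frac12)$ and $t_k=\rho^{-1}\tan2\pi y_k$. Fix a small $c_1>0$. Call $d$ \emph{good} if $|y_0-\frac14|\le\frac1{16}$, and if $|y_k|<\frac14$ and $|t_k-(k-1)|\le c_1$ for $2\le k\le m$. Each $d$ is good with probability $O(\rho^{m-1})$. By Lemma~\ref{lem:hit}, a good $d$ exists except with probability $N^{-\tau+o(1)}$.

Fix a good $d$, and put $a=m^{-h}/2$. Let $R$ range over the real polynomials of degree at most $h$ in a small fixed neighborhood of $at^h$, and let $\varphi$ range over a small fixed interval. Define a point of $\T^m$ by
\begin{equation}\label{eq:patch}
z_k=\frac1{2\pi}\arcsin\big(\cos^h(2\pi y_k)R(t_k)\big)-\varphi,\qquad1\le k\le m .
\end{equation}
Consider the limiting values $R=at^h$, $t_k=k-1$ and $\cos2\pi y_k=1$. There the Jacobian in $(R,\varphi)$ has columns proportional to $\vone$ and to $\big(t_k^i/\sqrt{1-a^2t_k^{2h}}\big)_k$ for $0\le i\le h$. These $r-1$ columns are independent. Otherwise $\sqrt{1-a^2t^{2h}}$ would agree with a polynomial of degree at most $h$ at $m\ge h+2$ points of $[0,m)$. This contradicts Rolle's theorem, because its power series shows that its $(h+1)$th derivative is negative on $(0,m)$.

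So for small $c_1$ and large $N$, the map \eqref{eq:patch} is an immersion with uniform bounds. Its image has codimension $M$. The $\eta$-neighborhood $\mathcal A$ of the image therefore has measure at least $c\eta^M$.

The set $\mathcal A$ depends on $\vx=(x_0,\dots,x_m)$ only through $d\vx$. Condition on $d\vx$. Add to $\vx$ an independent vector uniform on $[0,1/d)^{m+1}$. The result $\vx'$ is conditionally uniform on $\T^{m+1}$. Apply Lemma~\ref{lem:hit} to $(x_1',\dots,x_m')$, with $N'=N\eta/4$ in place of $N$. We have $1/N'\le4\eta$, and $n\vx'$ differs from $n\vx$ by $O(\eta)$ for $n\le N'$. So except with conditional probability $N^{-2\tau+o(1)}$, some $1\le n\le N'<d$ puts $(nx_1,\dots,nx_m)$ within $C\eta$ of a point \eqref{eq:patch}. Summing over $d$, the probability that this fails for some good $d$ is at most $N\rho^{m-1}N^{-2\tau+o(1)}=N^{-\tau+o(1)}$.

For such $d$, $n$, $R$ and $\varphi$, put $y=d(x-x_1)$ and
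\[
p(x)=\rho^h\Big[\cos^h(2\pi y)\,R\big(\rho^{-1}\tan2\pi y\big)-\sin2\pi(nx+\varphi)\Big].
\]
This trigonometric polynomial has the $r$ frequencies $-hd,(2-h)d,\dots,hd$ and $\pm n$. After a shift it is a pattern on $[0,2hN]$. Its coefficients are within $O(\rho)$ of those of $R_h\sin^h2\pi y$, where $R_h$ is the leading coefficient of $R$ and is close to $a$. Hence $c\le\|\vw\|_2\le C$ and $|p(x_0)|\ge c$. By construction, $|p(x_k)|\le C\rho^h\eta$ for $1\le k\le m$. The Borel--Cantelli lemma along powers of two completes the proof, since $\tau$ is arbitrary.
\end{proof}

\section{Discussion}
\label{sec:disc}

We have found the optimal null-depth exponent of antenna selection in LOS channels. The result covers every $K>r$ with two or three receive chains, and all sufficiently large $K$ with any number of chains. It is attained by a search over a single dilation factor.

The results extend to specular multipath with generic directions, with $m$ now counting the interfering paths. The converse involves only these paths. In the construction, each additional desired path adds a side of constant length to the target box, which leaves the exponent unchanged.

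For $r\ge4$ the exponent remains undetermined in the range $r<K<K_0(r)$. Our proof gives a finite threshold, which we have not optimized. We do not know whether the least valid threshold is linear in $r$, or whether exceptions occur for $r=4$ and $r=5$. For every $K>r$, summing Lemma~\ref{lem:interp} over all selections shows that the gain toward some interferer is at least $N^{-2(r-1)^2/(K-r)-o(1)}$. We also do not claim that $\Gamma_r$ is the best desired gain for odd $r$.

Finally, Corollary~\ref{cor:dof} concerns linear reception with interference treated as noise. It is not a converse for the capacity of the interference channel, where alignment by the transmitters \cite{CJ} is also available.

\end{document}
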